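\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Hasse diagrams with large chromatic number by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\maketitle

\begin{abstract}
Suk and Tomon proved that a Hasse diagram on $n$ vertices can have chromatic number $\Omega(n^{1/4})$. We give a simpler proof, which also raises the bound to $\Omega(n^{1/3})$. Starting from a square grid, we repeatedly take two copies of the current graph and join them along the lines of a new slope.

A random sparsification of this construction has girth at least $k$ and chromatic number at least $n^{\frac{1}{k+1}-o(1)}$. Both bounds carry over to disjointness graphs of curves in the plane.
\end{abstract}

\section{Introduction}

We write $\alpha(G)$ for the independence number of a graph $G$ and $\chi(G)$ for its chromatic number, so that $\chi(G)\geq |V(G)|/\alpha(G)$. A graph has \emph{girth} at least $k$ if it has no cycle on fewer than $k$ vertices. For a directed graph, these notions refer to the underlying undirected graph.

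How many colors may be needed for an $n$-vertex graph without triangles? The answer is $n^{1/2+o(1)}$, and the precise order of magnitude follows from the work of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and Kim \cite{Kim}. Explicit constructions reach $\Omega(n^{1/3})$ with the help of finite fields \cite{Alon,CPR,KPR}.

Here we consider the same question for Hasse diagrams. The \emph{Hasse diagram} of a finite poset has the elements of the poset as vertices, and has an edge between $u<v$ when no element lies strictly between them. Such graphs are triangle-free. The shift graphs of Erd\H{o}s and Hajnal \cite{EH} are Hasse diagrams with chromatic number $\Theta(\log n)$. Bollob\'as \cite{Bol} showed that the chromatic number remains unbounded under any lower bound on the girth, and Pach and Tomon \cite{PT} obtained $\Omega(\log n)$ in that setting. The first polynomial bound is due to Suk and Tomon \cite{ST}, whose Hasse diagrams have independence number $O(n^{3/4})$ and hence chromatic number $\Omega(n^{1/4})$. To our knowledge, this has remained the best bound; see \cite{T1} for a recent account. We give a simpler proof of their theorem, with a larger exponent.

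\begin{theorem}\label{thm:main}
For each $n\geq 1$, some Hasse diagram $G$ on $n$ vertices satisfies $\alpha(G)\leq 12n^{2/3}$, and therefore $\chi(G)\geq n^{1/3}/12$.
\end{theorem}

The proof in \cite{ST} takes a configuration of $N$ points and $N$ lines with $\Theta(N^{4/3})$ incidences and forms its super-line graph, following \cite{CPR,KPR}. It then bounds the independent sets by the extremal number of an ordered path. We need none of these three ingredients. Our graph comes from repeating one operation, and the bound on its independent sets comes from the identity $|X|+|Y|=|X\cup Y|+|X\cap Y|$. The idea that we keep from \cite{ST} is to place the vertices in the real plane and to verify the Hasse property by comparing slopes.

Triangle-free graphs of polynomial chromatic number were built recursively before, by Chung, Cleve and Dagum \cite{CCD}, with a different operation. Two recent constructions of Tomon \cite{T1,T2} also add edges level by level, along the lines of a grid or similar slices. They concern the more restricted settings of 2-dimensional posets and of boxes, and give subpolynomial bounds.

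Our construction also gives a short route to large girth.

\begin{theorem}\label{thm:girth}
Fix $k\geq 4$. For each $n\geq 2$, some Hasse diagram $G$ on $n$ vertices has girth at least $k$ and satisfies $\alpha(G)=O_k\big(n^{1-\frac{1}{k+1}}(\log n)^4\big)$. In particular, $\chi(G)\geq n^{\frac{1}{k+1}-o(1)}$.
\end{theorem}

For $k\geq 5$, Suk and Tomon obtained the exponent $\frac{1}{2k-3}$ in the first version of \cite{ST}, and $\frac{1}{2k-4}$ in the published one. Our exponent $\frac{1}{k+1}$ equals the latter for $k=5$ and exceeds it for $k\geq 6$.

\subsection{Coloring disjointness graphs}

In the \emph{disjointness graph} of a family of plane curves, two curves are adjacent when they do not meet. Middendorf and Pfeiffer \cite{MP} showed that every Hasse diagram is isomorphic to such a graph. As in \cite{ST}, this turns the two theorems above into a statement about curves.

\begin{theorem}
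For each $n\geq 1$, there are $n$ curves in the plane whose disjointness graph has no triangle and has chromatic number at least $n^{1/3}/12$. For fixed $k\geq 4$, there are $n$ curves whose disjointness graph has girth at least $k$ and chromatic number at least $n^{\frac{1}{k+1}-o(1)}$.
\end{theorem}

\section{Constructing Hasse diagrams by doubling}\label{sect:main}

This section contains the whole proof of Theorem \ref{thm:main}.

Call a directed graph \emph{reduced} if it is acyclic and each edge $u\to v$ is the only directed path from $u$ to $v$. The edges of a reduced graph are exactly the covering pairs of its reachability order, so its underlying graph is a Hasse diagram. Every subgraph of a reduced graph is reduced.

Let $m=2^r$ and $P=\{1,\dots,m\}^2$. We define directed graphs $G_0,\dots,G_r$, in which each vertex $v$ has a \emph{position} $\pi(v)\in P$. The graph $G_0$ has one vertex at each point of $P$, and no edges.
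\begin{quote}
To form $G_{i+1}$, take two disjoint copies $G'$ and $G''$ of $G_i$, keeping all positions. Add an edge from $u\in V(G')$ to $v\in V(G'')$ whenever $\pi(v)-\pi(u)$ is a positive multiple of $(1,i)$.
\end{quote}
Thus every edge points strictly to the right. In $G_{i+1}$, the new edges have slope $i$ and the old ones have smaller slope. The final graph $G_r$ has $2^rm^2=m^3$ vertices.

\begin{claim}\label{claim:hasse}
Each $G_i$ is reduced.
\end{claim}

\begin{proof}
There is no directed cycle, as all edges point to the right. The claim is trivial for $G_0$, so assume it for $G_i$ and consider $G_{i+1}$. No edge leads from $G''$ to $G'$. Hence a directed path between two vertices of one copy stays in that copy, which settles the old edges. Also, a directed path from $G'$ to $G''$ uses exactly one edge of slope $i$. If it uses any further edge, then the segment between its ends has slope less than $i$, so its ends are not adjacent.
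\end{proof}

The next claim says that few vertices of an independent set can share their positions.

\begin{claim}\label{claim:ind}
If $A$ is an independent set of $G_i$, then $|A|-|\pi(A)|\leq (2^{i+1}-i-2)m$.
\end{claim}

\begin{proof}
Both sides are $0$ for $i=0$. Assume the claim for $G_i$, and let $A$ be independent in $G_{i+1}$. Write $A'$ and $A''$ for its parts in the two copies, and let $S=\pi(A')\cap\pi(A'')$.

No two points of $S$ lie on a line of slope $i$, since otherwise a vertex of $A'$ at the left point would be adjacent to a vertex of $A''$ at the right point. So the integers $y-ix$ for $(x,y)\in S$ are distinct. They lie in $(-im,m]$, which gives $|S|\leq (i+1)m$. As $|\pi(A)|=|\pi(A')|+|\pi(A'')|-|S|$, we get
\[
|A|-|\pi(A)|\leq 2(2^{i+1}-i-2)m+(i+1)m=(2^{i+2}-i-3)m. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $m=2^r$ with $n^{1/3}\leq m<2n^{1/3}$, and let $G$ be the subgraph of $G_r$ induced by any $n$ of its $m^3$ vertices. It is a Hasse diagram by Claim \ref{claim:hasse}, and Claim \ref{claim:ind} gives $\alpha(G)\leq |P|+2^{r+1}m=3m^2\leq 12n^{2/3}$.
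\end{proof}

\section{Large girth}

We now turn to Theorem \ref{thm:girth}. We blow up the vertices of $G_r$, keep a random set of edges, and remove the short cycles. This is the deletion method of Erd\H{o}s \cite{Erd}, and applying it to a blow-up is a standard device, see for example \cite{NR}. What we have to supply is a counting version of Claim \ref{claim:ind}.

Let $r\geq 2$, and let $b$ be a positive integer. Define $H_0,\dots,H_r$ by the rule of Section \ref{sect:main}, except that $H_0$ has $b$ isolated vertices at each point of $P$. Then $H_i$ has $2^ib$ vertices at each point, and it is reduced by the proof of Claim \ref{claim:hasse}. Give each edge of slope $i$ the \emph{weight} $2^{-i}$, and let $w(A)$ be the total weight of the edges spanned by a vertex set $A$.

\begin{claim}\label{claim:weight}
Every $A\subset V(H_r)$ satisfies $|A|\leq \frac{2}{b}w(A)+r^2bm^2$.
\end{claim}

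\begin{proof}
For $A\subset V(H_i)$, let $a_p$ be the number of its vertices at $p\in P$, and put $f(A)=\sum_{p}\min(a_p,b)$. We show by induction that
\begin{equation}\label{eq:ind}
|A|\leq f(A)+\tfrac{2}{b}w(A)+i^22^{i-1}bm.
\end{equation}
The case $i=r$ implies the claim, because $f(A)\leq bm^2\leq r^2bm^2/2$. For $i=0$, we have $|A|=f(A)$.

Assume \eqref{eq:ind} for $H_i$, and let $A\subset V(H_{i+1})$ have parts $A'$ and $A''$ in the two copies, with $a'_p$ and $a''_p$ vertices at $p$. Put $t_p=\min(a'_p,a''_p)$ and $B=2^ib$, so that $t_p\leq B$. One of $\min(a'_p,b)$ and $\min(a''_p,b)$ is at most $t_p$, and the other is at most $\min(a_p,b)$. Therefore
\begin{equation}\label{eq:f}
f(A')+f(A'')\leq f(A)+\sum_{p\in P}t_p.
\end{equation}
Let $\ell$ be a line of slope $i$, and let $t=\sum_{p\in \ell\cap P}t_p$. Any two distinct points $p,p'\in\ell\cap P$ account for at least $t_pt_{p'}$ edges from $A'$ to $A''$. So the number of such edges along $\ell$ is at least
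\[
\frac12\sum_{p\in\ell\cap P}t_p(t-t_p)\geq \frac{t(t-B)}{2}\geq \frac{B(t-B)}{2},
\]
where the last step is $(t-B)^2\geq 0$. Their total weight $w_\ell$ thus satisfies $t\leq \frac2b w_\ell+B$. Summing over the at most $(i+1)m$ lines of slope $i$ that meet $P$, we obtain
\begin{equation}\label{eq:t}
\sum_{p\in P}t_p\leq \tfrac2b\big(w(A)-w(A')-w(A'')\big)+(i+1)2^ibm.
\end{equation}
Now add \eqref{eq:ind} for $A'$ and $A''$, and apply \eqref{eq:f} and \eqref{eq:t}. This gives
\[
|A|\leq f(A)+\tfrac2b w(A)+(i^2+i+1)2^ibm,
\]
which completes the induction, as $i^2+i+1\leq (i+1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:girth}]
We may assume that $n$ is large in terms of $k$. With $m=2^r$, set
\[
d=4r^2m,\qquad b=32rd^{k-2},\qquad q=\frac{4r}{b},\qquad N=bm^3,\qquad s=2r^2bm^2,
\]
and take the least $r$ for which $N\geq 2n$. The graph $H_r$ has $N$ vertices. Form a random subgraph $H$ by keeping each edge independently, with probability $q$ times its weight.

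By Claim \ref{claim:weight}, a set $A$ of $s$ vertices has $w(A)\geq bs/4$. It is therefore independent in $H$ with probability at most $e^{-qw(A)}\leq e^{-rs}$. There are at most $(eN/s)^s\leq m^s=2^{rs}$ such sets, so $\mathbb{P}(\alpha(H)\geq s)\leq (2/e)^{rs}<1/2$.

For each $i<r$, a vertex of $H_r$ meets at most $2^ibm$ edges of slope $i$. Hence the probabilities of the edges at any vertex sum to at most $rqbm=d$. A cycle of length $j$ is determined by a starting vertex and a path of $j-1$ edges from it, and its closing edge is kept with probability at most $q$. So the expected number of cycles of length less than $k$ in $H$ is at most
\[
\sum_{j=3}^{k-1}Nd^{j-1}q\leq 2Nd^{k-2}q=\frac N4.
\]
By Markov's inequality, there are more than $N/2$ such cycles with probability at most $1/2$.

Thus some outcome $H$ has $\alpha(H)<s$ and at most $N/2$ cycles of length less than $k$. Remove one vertex from each of these cycles, and let $G$ be induced by $n$ of the remaining vertices. Then $G$ has girth at least $k$, and it is a Hasse diagram because $H_r$ is reduced.

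Finally, $N=32\cdot 4^{k-2}r^{2k-3}m^{k+1}$ grows by a factor $O_k(1)$ when $r$ increases by one. Hence $N=\Theta_k(n)$, which gives $r=O_k(\log n)$ and $m=\Omega_k(n^{\frac1{k+1}}/r^2)$. We conclude that
\[
\alpha(G)<s=\frac{2r^2N}{m}=O_k\big(n^{1-\frac1{k+1}}(\log n)^4\big). \qedhere
\]
\end{proof}

\section{Concluding remarks}

The graph $G_r$ can also be described without recursion. Its vertices are the pairs $(p,a)\in P\times\{0,\dots,m-1\}$. There is an edge from $(p,a)$ to $(p',a')$ when $a<a'$ and $p'-p$ is a positive multiple of $(1,\delta(a,a'))$, where $\delta(a,a')\in\{0,\dots,r-1\}$ is the highest binary place at which $a$ and $a'$ differ. The function $\delta$ is familiar from the stepping-up lemma of Erd\H{o}s and Hajnal, see \cite{EHR}. Coloring $(p,a)$ by $a$ shows that $\chi(G_r)\leq m$, so our bound $\chi(G_r)\geq m/3$ is sharp up to the constant.

This description also explains the gain in the exponent. The graph of Suk and Tomon is, in essence, what one gets by attaching a single new copy of the grid at each step. Then $m$ copies require about $m$ slopes, and the grid must have size about $m\times m^2$ for the lines to be long. Doubling requires only $\log_2 m$ slopes and uses the steep ones rarely, so an $m\times m$ grid suffices.

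Suk and Tomon conjectured in the first version of \cite{ST} that Hasse diagrams on $n$ vertices have chromatic number $O(n^{1/2-\varepsilon})$ for some $\varepsilon>0$. We do not settle this conjecture, but Theorem \ref{thm:main} shows that $\varepsilon$ cannot exceed $1/6$.

\end{document}
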